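\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf Shuffle relations for regularised integrals of symbols\\
by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short self-contained proof of the shuffle relations of Manchon and
Paycha,
$$\prod_{i=1}^k\int^{reg}\sigma_i(\xi)\,d\xi
=\sum_{\tau\in\Sigma_k}\int^{reg}_{|\xi_k|\le\cdots\le|\xi_1|}
\sigma_{\tau(1)}(\xi_1)\cdots\sigma_{\tau(k)}(\xi_k)\,d\xi_1\cdots d\xi_k,$$
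which hold for classical symbols with vanishing residues, and up to explicit
counterterms for all classical symbols. The meromorphicity of the nested
integrals and the location and order of their poles all follow from one
integration by parts in the outermost variable. This replaces the theory of
holomorphic families of log-polyhomogeneous symbols. For cut-off integrals we
also determine exactly the orders for which the relations hold.

\section*{Introduction}
The idea of this paper can be seen on a double integral of powers. For
$\re\lambda_1,\re\lambda_2<0$, let
$$K(\lambda_1,\lambda_2)=\int_{1\le r_2\le r_1}
r_1^{\lambda_1-1}\,r_2^{\lambda_2-1}\,dr_1\,dr_2 .$$
Integrating first in $r_2$ produces $(r_1^{\lambda_2}-1)/\lambda_2$, which
degenerates to a logarithm at $\lambda_2=0$. Integrating first in $r_1$ merely
multiplies the remaining integrand by $-r_2^{\lambda_1}/\lambda_1$. The two
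computations give respectively
$$K(\lambda_1,\lambda_2)
=\frac1{\lambda_2}\Big(\frac1{\lambda_1}-\frac1{\lambda_1+\lambda_2}\Big)
\qquad\hbox{and}\qquad
K(\lambda_1,\lambda_2)=\frac1{\lambda_1(\lambda_1+\lambda_2)},$$
and the second meets neither the logarithm nor the apparent pole at
$\lambda_2=0$. The identity
$K(\lambda_1,\lambda_2)+K(\lambda_2,\lambda_1)=(\lambda_1\lambda_2)^{-1}$
is the simplest shuffle relation.

\medskip
Manchon and Paycha \cite{MP1} proved such relations for classical symbols
$\sigma_i$ of arbitrary orders $\alpha_i$. Consider the cut-off nested integral
\begin{equation}\label{eq:Z}
Z(\sigma_1,\ldots,\sigma_k):=\fp_{R\to\infty}
\int_{|\xi_k|\le\cdots\le|\xi_1|\le R}
\sigma_1(\xi_1)\cdots\sigma_k(\xi_k)\,d\xi_1\cdots d\xi_k ,
\end{equation}
which in their notation is the cut-off integral of
$P_1\circ\cdots\circ P_{k-1}(\sigma_1\otimes\cdots\otimes\sigma_k)$. With
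$\Sigma_k$ the symmetric group, the shuffle relation reads
\begin{equation}\label{eq:shuffle}
\prod_{i=1}^k Z(\sigma_i)
=\sum_{\tau\in\Sigma_k}Z(\sigma_{\tau(1)},\ldots,\sigma_{\tau(k)}).
\end{equation}
Their main result has three parts.\footnote{These are Theorem 4, Theorem 5 and
Corollary 2 of \cite{MP1}; all numbers refer to the arXiv version. The
application to multiple zeta functions in Section 5 of that paper is not
discussed here.}
\begin{enumerate}
\item Relation (\ref{eq:shuffle}) holds when the partial sums of the orders
are not integers.
\item For holomorphic families $\sigma_i(z)$ of orders $qz+\alpha_i(0)$,
$q\ne0$, each nested integral is meromorphic in $z$. Its poles have order at
most $k$ and occur only where a left partial sum of the orders is an integer.
Relation (\ref{eq:shuffle}) holds as an identity of meromorphic functions.
\item The finite parts at $z=0$ satisfy (\ref{eq:shuffle}) when the residues
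of the symbols vanish. In general they satisfy it up to corrective terms given
by a renormalisation procedure.
\end{enumerate}
We prove these in Theorems \ref{thm:cutoff}, \ref{thm:mero} and \ref{thm:reg}.
In the first part the hypothesis has to be read for every ordering of the
symbols (Remark \ref{rk:order}). We prove that part under a weaker condition on
the orders, which is also necessary. In the other two parts the orders need not
be affine in $z$.

\medskip
The proofs known to us integrate from the inside out. They therefore need a
class of parameter dependent symbols which is stable under the Rota-Baxter
operator $P(\sigma)(\eta)=\int_{|\xi|\le|\eta|}\sigma$. In \cite{MP1}, and in
the later and more direct treatment \cite{MP2}, this is the class of
log-polyhomogeneous symbols, and meromorphicity is drawn from results on
integrals of holomorphic families of such symbols \cite{L}, \cite{PS}. Clavier,
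Guo, Paycha and Zhang \cite{CGPZ} work instead with an algebra of multivariate
meromorphic germs of symbols.

We integrate from the outside in. Up to a convergent integral, the outermost
symbol is a finite sum of powers, and an integration by parts moves each power
onto the next symbol (Proposition \ref{prop:depth}). The only operation ever
performed on a holomorphic family is thus multiplication by a power of the
radius, and the only denominators are the ones that give the poles. The
renormalisation then amounts to expanding a product of $k$ binomials. No result
on symbols is quoted; we use only elementary calculus and complex analysis.

\medskip
Several ingredients are borrowed. The reduction to radial functions, and the
idea of taking constant terms in Chen's shuffle formula \cite{Ch} at finite
radius, come from \cite{MP1} and \cite{MP2}. That step was already elementary,
and we only make its outcome explicit. For $k=1$, Proposition \ref{prop:depth}
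is Hadamard's classical subtraction formula. Lowering the depth by treating the
largest variable first is how Akiyama, Egami and Tanigawa \cite{AET} continue
multiple zeta functions, and Proposition \ref{prop:depth} is an analogue of
their recursion for cut-off integrals of symbols. Brown \cite{B} obtains shuffle
relations and a similar pole structure for iterated Mellin transforms of
functions which are polynomial up to an exponentially small term.

\section{Preliminaries}
We write $\N=\{0,1,2,\ldots\}$. Let $U\subset\R^n$ be open and let
$CS^\alpha(U)$ be the space of classical symbols
$\sigma\sim\sum_{j\ge0}\sigma_{\alpha-j}$ of order $\alpha\in\C$. All statements
concern a fixed point $x\in U$, which we omit from the notation.

\begin{defn}\label{defn:density}
A {\rm density of degree} $\lambda\in\C$ is a continuous function
$f:[0,\infty)\to\C$ for which there are numbers $a_j$ such that, for every $M$
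and all large enough $N$,
\begin{equation}\label{eq:density}
f(r)-\sum_{j<N}a_j\,r^{\lambda-j-1}=O(r^{-M})\qquad(r\to\infty).
\end{equation}
A {\rm holomorphic family} of densities on a domain $W\subset\C$ is a continuous
function $f(z,r)$, holomorphic in $z$, for which $\lambda$ and the $a_j$ are
holomorphic and (\ref{eq:density}) holds uniformly on each compact subset of $W$,
with $N$ large in terms of $M$ and of that subset.
\end{defn}

A symbol $\sigma\in CS^\alpha(U)$ defines a density through
$$f(r)=r^{n-1}\int_{S^{n-1}}\sigma(r\omega)\,d\omega,\qquad
\lambda=\alpha+n,\qquad a_j=\int_{S^{n-1}}\sigma_{\alpha-j}(\omega)\,d\omega .$$
Its residue $\res(\sigma)$ is $a_\lambda$ if $\lambda\in\N$, and $0$ otherwise.
As usual, in a holomorphic family of classical symbols the symbol, its order and
its homogeneous components are holomorphic in $z$, and the remainder estimates
are locally uniform. Such a family defines a holomorphic family of densities,
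and this is all we use.

\medskip
We write $F(R)\sim\sum_{\mu\in\C,\,l\in\N}c_{\mu,l}\,R^\mu\log^lR$ if, for every
$M$, only finitely many nonzero terms have $\re\mu\ge-M$, and $F$ differs from
their sum by $O(R^{-M})$. The $\mu$ which occur are the {\it exponents} of $F$.
The coefficients are unique, and such expansions can be added and multiplied.
The finite part $\fp_{R\to\infty}F:=c_{0,0}$ is linear in $F$ and equals
$\lim_{R\to\infty}F(R)$ when this limit exists. For a meromorphic function,
$\fp_{z=0}$ denotes the constant Laurent coefficient at $0$.

\section{Cut-off nested integrals of classical symbols}
\subsection{Existence of the finite part}
For densities $f_1,\ldots,f_k$ of degrees $\lambda_1,\ldots,\lambda_k$, set
$\Lambda_p=\lambda_1+\cdots+\lambda_p$ and
$$I_R(f_1,\ldots,f_k)=\int_{0\le r_k\le\cdots\le r_1\le R}\ \prod_{i=1}^k f_i(r_i)\,dr_i
=\int_0^R f_1(r)\,I_r(f_2,\ldots,f_k)\,dr,$$
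with $I_R=1$ for $k=0$.

\begin{lem}\label{lem:exp}
$I_R(f_1,\ldots,f_k)$ has an asymptotic expansion with exponents in
$\{0\}\cup\bigcup_{p=1}^k(\Lambda_p-\N)$.
\end{lem}
\begin{pf}
This is clear for $k=0$. By induction, $f_1(r)\,I_r(f_2,\ldots,f_k)$ has an
expansion with exponents in $\bigcup_{p=1}^k(\Lambda_p-1-\N)$. Integrate it term
by term. The function $r^{\mu-1}\log^lr$ has a primitive equal to $r^\mu$ times a
polynomial in $\log r$, and a remainder $O(r^{-M})$ with $M>1$ integrates to a
constant plus $O(R^{1-M})$.
\end{pf}

We can therefore set $Z(f_1,\ldots,f_k):=\fp_{R\to\infty}I_R(f_1,\ldots,f_k)$.
When $f_i$ is the density of $\sigma_i$, polar coordinates show that this is the
number (\ref{eq:Z}).

\subsection{Shuffle relations for cut-off integrals}
For $\sigma_i\in CS^{\alpha_i}(U)$, put $E_i=\{0\}\cup(\alpha_i+n-\N)$ and
$$c_i(0)=Z(\sigma_i),\qquad
c_i(\mu)=\frac1\mu\int_{S^{n-1}}(\sigma_i)_{\mu-n}(\omega)\,d\omega
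\quad\hbox{for }\mu\in E_i\setminus\{0\}.$$

\begin{thm}\label{thm:cutoff}
For all $\sigma_i\in CS^{\alpha_i}(U)$, $i=1,\ldots,k$,
\begin{equation}\label{eq:cutoff}
\sum_{\tau\in\Sigma_k}Z(\sigma_{\tau(1)},\ldots,\sigma_{\tau(k)})
=\sum_{\substack{\mu_i\in E_i\\ \mu_1+\cdots+\mu_k=0}}c_1(\mu_1)\cdots c_k(\mu_k),
\end{equation}
and the sum on the right is finite. The shuffle relation (\ref{eq:shuffle}) holds
for all $\sigma_i\in CS^{\alpha_i}(U)$ if and only if
$\mu_1+\cdots+\mu_k=0$, $\mu_i\in E_i$, has only the zero solution. In particular
it holds if $\sum_{i\in J}\alpha_i$ is not an integer for any
$J\subset\{1,\ldots,k\}$ with $|J|\ge2$.
\end{thm}
\begin{pf}
Up to a null set, the cube $[0,R]^k$ is the disjoint union of the $k!$ simplices
obtained by ordering the coordinates. Hence the densities $f_i$ of the
$\sigma_i$ satisfy
\begin{equation}\label{eq:chen}
\sum_{\tau\in\Sigma_k}I_R(f_{\tau(1)},\ldots,f_{\tau(k)})=\prod_{i=1}^kI_R(f_i).
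\end{equation}
Termwise integration gives
$I_R(f_i)\sim\res(\sigma_i)\log R+\sum_{\mu\in E_i}c_i(\mu)R^\mu$. A product
containing $\log R$ is never constant, so the finite part of (\ref{eq:chen}) is
(\ref{eq:cutoff}). The zero solution contributes $\prod_iZ(\sigma_i)$. A nonzero
solution has at least two nonzero entries, and the corresponding orders add up
to an integer. This proves that both conditions are sufficient.

Conversely, let $(\mu_i)$ be a nonzero solution. Take $\psi$ smooth, equal to $0$
near $0$ and to $1$ on $[1,\infty)$. The radial symbol $\sigma_i$ with density
$(\psi(r)r^{\mu_i})'$ lies in $CS^{\alpha_i}(U)$, and $I_R(f_i)=R^{\mu_i}$ for
$R\ge1$. The finite part of (\ref{eq:chen}) is then $1$, whereas
$\prod_iZ(\sigma_i)=0$.
\end{pf}

\begin{rk}\label{rk:order}
{\rm Theorem 4 of \cite{MP1} assumes that the left partial sums
$\alpha_1+\cdots+\alpha_p$ are not integers. If this is required of every
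ordering of the symbols, Theorem \ref{thm:cutoff} applies. One ordering is not
enough. For $n=1$, the symbols $(1+\xi^2)^{-3/4}$, $1$ and $(1+\xi^2)^{-1}$ have
left partial sums of orders $-\frac32,-\frac32,-\frac72$. Their integrals over
$[-R,R]$ are $C+O(R^{-1/2})$, $2R$ and $\pi-2/R+O(R^{-3})$, where $C>0$ and the
first remainder involves only half-integer exponents. The left side of
(\ref{eq:shuffle}) is $0$ and its right side is $-4C$.}
\end{rk}

\section{Nested integrals of holomorphic families}
\subsection{Lowering the depth}
Let $m(r)=\max(1,r)$. Multiplication by $m^\mu$ adds $\mu$ to the degree of a
density and leaves its coefficients unchanged. It preserves holomorphic families
when $\mu$ is holomorphic in $z$.

\begin{prop}\label{prop:depth}
Let $f_1,\ldots,f_k$ be densities with $\Lambda_p\notin\N$ for $p=1,\ldots,k$,
and let $a_j$ be the coefficients of $f_1$. Set
$$G(r)=I_r(f_2,\ldots,f_k),\qquad
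\rho(r)=f_1(r)-{\bf 1}_{r>1}\sum_{j<N}a_j\,r^{\lambda_1-j-1},$$
with $N$ so large that $\rho\,G$ is integrable. Then
\begin{equation}\label{eq:depth}
Z(f_1,\ldots,f_k)=\int_0^\infty\rho\,G\,dr
-\sum_{j<N}\frac{a_j}{\lambda_1-j}\;Z(m^{\lambda_1-j}f_2,f_3,\ldots,f_k),
\end{equation}
where for $k=1$ the last factor is read as $1$.
\end{prop}
\begin{pf}
Let $\mu=\lambda_1-j$, which is nonzero, and let $R\ge1$. For $k\ge2$ we have
$G(0)=0$ and $G'(r)=f_2(r)\,I_r(f_3,\ldots,f_k)$. Since $m^\mu/\mu$ is a primitive
of ${\bf 1}_{r>1}\,r^{\mu-1}$, integration by parts on $[0,R]$ gives
$$\int_1^Rr^{\mu-1}G(r)\,dr
=\frac1\mu\Big(R^\mu G(R)-I_R(m^\mu f_2,f_3,\ldots,f_k)\Big).$$
For $k=1$ the same formula holds with $G=1$ and the last term read as $1$. By
Lemma \ref{lem:exp} applied to $G$, the exponents of $R^\mu G(R)$ lie in
$\bigcup_{p=1}^k(\Lambda_p-\N)$. This set does not contain $0$, so the boundary
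term has zero finite part. It remains to take finite parts in
$$I_R(f_1,\ldots,f_k)=\int_0^R\rho\,G\,dr
+\sum_{j<N}a_j\int_1^Rr^{\lambda_1-j-1}G(r)\,dr .$$
\end{pf}

\subsection{Meromorphic shuffle relations}
\begin{prop}\label{prop:mero}
Let $f_1,\ldots,f_k$ be holomorphic families of densities on $W$ such that no
$\Lambda_p$ is constant, and let $\mathcal P$ be the closed discrete set
$\bigcup_{p=1}^k\Lambda_p^{-1}(\N)$. For every $z_0\in W$, the function
$$z\mapsto Z\big(f_1(z),\ldots,f_k(z)\big)
\prod_{p\,:\,\Lambda_p(z_0)\in\N}\big(\Lambda_p(z)-\Lambda_p(z_0)\big)$$
agrees, near $z_0$ and outside $\mathcal P$, with a function holomorphic at $z_0$.
\end{prop}
\begin{pf}
We use induction on $k$. On a compact neighbourhood of $z_0$, the $f_i$ are
bounded by a fixed polynomial in $r$. Hence $G$, which is holomorphic in $z$, is
$O((1+r)^B)$ there for some $B$. Choose $N$ such that $\rho=O((1+r)^{-B-2})$
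uniformly on this neighbourhood. Formula (\ref{eq:depth}) then holds near $z_0$
outside $\mathcal P$, and its integral term is holomorphic near $z_0$.

Consider the $j$-th term of the sum. If the denominator $\lambda_1(z)-j$ vanishes
at $z_0$, it is the factor $p=1$ of the product. This settles the case $k=1$. For
$k\ge2$, the families $m^{\lambda_1-j}f_2,f_3,\ldots,f_k$ have partial sums of
degrees $\Lambda_p-j$, $p=2,\ldots,k$, and these lie in $\N$ only where
$\Lambda_p$ does. By induction, the factors with $p\ge2$ clear the poles of their
nested integral.
\end{pf}

\begin{thm}\label{thm:mero}
Let $\sigma_1(z),\ldots,\sigma_k(z)$ be holomorphic families of classical symbols
on $W$, of orders $\alpha_i(z)$. Assume that $\sum_{i\in J}\alpha_i(z)$ is not
constant for any nonempty $J\subset\{1,\ldots,k\}$.
\begin{enumerate}
\item The function $Z(\sigma_1(z),\ldots,\sigma_k(z))$ is holomorphic outside the
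set where $\alpha_1(z)+\cdots+\alpha_p(z)+pn\in\N$ for some $p$, and it extends
meromorphically to $W$. If $\alpha_i(z)=qz+\alpha_i(0)$ with $q\ne0$, its poles
have order at most $k$ and lie in
$$\bigcup_{p=1}^k\,(pq)^{-1}\big(\N-pn-\alpha_1(0)-\cdots-\alpha_p(0)\big).$$
\item As meromorphic functions on $W$,
\begin{equation}\label{eq:mero}
\prod_{i=1}^kZ(\sigma_i(z))
=\sum_{\tau\in\Sigma_k}Z\big(\sigma_{\tau(1)}(z),\ldots,\sigma_{\tau(k)}(z)\big).
\end{equation}
\end{enumerate}
\end{thm}
\begin{pf}
The first statement is Proposition \ref{prop:mero}; in the affine case the
product there has at most $k$ factors, each with a simple zero. It applies to
every ordering of the symbols. By Theorem \ref{thm:cutoff}, (\ref{eq:mero}) holds
outside the closed discrete set where some $\sum_{i\in J}\alpha_i(z)$ is an
integer.
\end{pf}

\section{Regularised integrals and obstructions to the shuffle relations}
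Let $\mathcal R:\sigma_i\mapsto\sigma_i(z)$ be a holomorphic regularisation. Thus
$0\in W$, $\sigma_i(0)=\sigma_i$ and $q_i:=\alpha_i'(0)\ne0$. We keep the
assumption of Theorem \ref{thm:mero}, which is automatic when the $q_i$ are
equal. As in the proof of \cite[Corollary 2]{MP1}, the regularised nested
integral is
$$Z^{\mathcal R}(\sigma_1,\ldots,\sigma_k)
:=\fp_{z=0}Z\big(\sigma_1(z),\ldots,\sigma_k(z)\big).$$
For $k=1$, formula (\ref{eq:depth}) reads
$Z(\sigma_i(z))=h(z)-\sum_{j<N}a_j(z)/(\alpha_i(z)+n-j)$ with $h$ holomorphic near
$0$. Taking $N>\re\alpha_i(0)+n$, we obtain
\begin{equation}\label{eq:laurent}
Z(\sigma_i(z))=\sum_{l\ge-1}b_{i,l}\,z^l,\qquad
b_{i,-1}=-\frac{\res(\sigma_i)}{q_i},\qquad b_{i,0}=Z^{\mathcal R}(\sigma_i).
\end{equation}
For $J\subset\{1,\ldots,k\}$, let $S_J(z)$ be the sum of the nested integrals of
the families $\sigma_j(z)$, $j\in J$, over all orderings of $J$. Set
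$$C_J(z)=\prod_{j\in J}\frac{\res(\sigma_j)}{q_j\,z},$$
with $S_\emptyset=C_\emptyset=1$. Write $J^c$ for the complement of $J$, and $T$
for the projection of a Laurent series onto its pole part.

\begin{thm}\label{thm:reg}
Let $\sigma_1,\ldots,\sigma_k$ be classical symbols, regularised as above.
\begin{enumerate}
\item The obstruction to the shuffle relation is given by the finite sums
\begin{align*}
\sum_{\tau\in\Sigma_k}Z^{\mathcal R}(\sigma_{\tau(1)},\ldots,\sigma_{\tau(k)})
-\prod_{i=1}^kZ^{\mathcal R}(\sigma_i)
&=\sum_{\substack{l_1+\cdots+l_k=0,\ l_i\ge-1\\ (l_1,\ldots,l_k)\ne0}}
b_{1,l_1}\cdots b_{k,l_k}\\
&=-\sum_{J\ne\emptyset}\fp_{z=0}\big(C_J\,S_{J^c}\big).
\end{align*}
\item If all the $\sigma_i$ have vanishing residue, in particular if their orders
are not integers, then
$$\prod_{i=1}^kZ^{\mathcal R}(\sigma_i)
=\sum_{\tau\in\Sigma_k}Z^{\mathcal R}(\sigma_{\tau(1)},\ldots,\sigma_{\tau(k)}).$$
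\item The $C_J$ are the counterterms of Bogoliubov's recursion
(\cite{CK}, \cite[Section 4.4]{MP1}). That is, for every nonempty
$A\subset\{1,\ldots,k\}$,
$$C_A=-T\Big(\sum_{J\subsetneq A}C_J\,S_{A\setminus J}\Big).$$
\end{enumerate}
\end{thm}
\begin{pf}
By Theorem \ref{thm:mero}, $S_J=\prod_{j\in J}Z(\sigma_j(z))$. For
$J=\{1,\ldots,k\}$, multiplying out the series (\ref{eq:laurent}) and taking the
constant term gives the first equality of item 1. Moreover, for every $A$,
\begin{equation}\label{eq:binomial}
\sum_{J\subset A}C_J\,S_{A\setminus J}
=\prod_{i\in A}\Big(Z(\sigma_i(z))+\frac{\res(\sigma_i)}{q_i\,z}\Big).
\end{equation}
By (\ref{eq:laurent}), the right side is holomorphic at $0$, with value
$\prod_{i\in A}Z^{\mathcal R}(\sigma_i)$. Taking the constant term of
(\ref{eq:binomial}) for $A=\{1,\ldots,k\}$ gives the second expression in item 1.
Item 2 follows, since then $C_J=0$ for $J\ne\emptyset$. Applying $T$ to
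(\ref{eq:binomial}) gives item 3, since $TC_A=C_A$.
\end{pf}

\begin{rk}
{\rm The first equality of item 1 is \cite[Corollary 2]{MP1}, with the sign
obtained in its proof; the statement there has the two terms on the left
interchanged. By (\ref{eq:mero}) and (\ref{eq:laurent}), the coefficient of
$z^{-k}$ in $S_{\{1,\ldots,k\}}$ is $\prod_i(-\res(\sigma_i)/q_i)$, which is the
residue formula of \cite[Corollary 1]{MP1}.}
\end{rk}

\end{document}
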